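\documentclass[12pt]{amsart}
\usepackage[a4paper, hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Nz}{\mathcal{N}^{\mathrm{z}}_\rho}
\newcommand{\Nc}{\mathcal{N}^{\mathrm{c}}_\rho}
\newcommand{\Ncp}{\mathcal{N}^{\mathrm{c},+}_\rho}
\newcommand{\Ncm}{\mathcal{N}^{\mathrm{c},-}_\rho}
\newcommand{\Ncpm}{\mathcal{N}^{\mathrm{c},\pm}_\rho}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\re}{Re}

\title[A short proof of local repulsion for the GEF]{A short proof of the local repulsion between zeros and critical points of the Gaussian Entire Function}
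\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haimi, Odelius and Romero determined the order of magnitude of all second order correlations among the zeros and the signed critical points of the Gaussian entire function in a small disk. We give a short, self-contained proof of their theorem, which also yields the leading constants. Solving for the first two Taylor coefficients turns each pair intensity into an unconditional expectation. The exponent $7$ then comes from averaging over one phase, and the exponent $20$ from rescaling one coefficient.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Results}
Let $\xi_0,\xi_1,\ldots$ be independent standard complex normal variables. The \emph{Gaussian entire function} (GEF) and its \emph{covariant derivative} are
\[
G(z)=\sum_{n=0}^\infty \frac{\xi_n}{\sqrt{n!}}z^n,
\qquad
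F(z)=\bar\partial^*G(z)=\bar z\,G(z)-G'(z).
\]
A \emph{critical point} of $G$ is a zero of $F$, and its \emph{index} is the sign of the real Jacobian determinant $\jac F$ at that point. In the disk $\DD_\rho=\{|z|<\rho\}$, let $\Nz$ count the zeros of $G$, let $\Nc$ count the critical points, and let $\Ncpm$ count those of index $\pm1$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Haimi, Odelius, Romero \cite{hor}]\label{th_main}
For $0<\rho<1$,
\begin{align}
\E[\Nz(\Nz-1)]&\asymp\rho^6,\label{eq_zz}\\
\E[\Nc(\Nc-1)]\asymp\E[\Ncp\Ncm]&\asymp\rho^4,\\
\E[\Ncp(\Ncp-1)]\asymp\E[\Ncm(\Ncm-1)]&\asymp\rho^7,\label{eq_same}\\
\E[\Nz\Nc]\asymp\E[\Nz\Ncp]&\asymp\rho^6,\\
\E[\Nz\Ncm]&\asymp\rho^{20}.\label{eq_zm}
\end{align}
Moreover, as $\rho\to0^+$,
\begin{equation}\label{eq_factors}
\E[\Nc(\Nc-1)]\sim\tfrac{6}{25}\,(\E\Nc)^2,
\qquad
\E[\Ncp\Ncm]\sim\tfrac34\,\E\Ncp\cdot\E\Ncm .
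\end{equation}
\end{theorem}

The symbol $\asymp$ indicates that the quotient of the two sides stays between two positive constants, and $\sim$ that it tends to $1$. The proof shows that each of the eight moments is in fact asymptotic to a constant times the stated power of $\rho$; see Remark \ref{rem_const}.

\subsection{Method of proof}
The proof in \cite{hor} expands the Jacobians in the Kac-Rice formula under a conditioned Gaussian law. Most of its length goes into showing that the remainders can be dropped from the sign conditions, which define events of small probability. This uses Gaussian regression, tail bounds for suprema of conditioned fields, and small ball estimates for quadratic forms.

We need none of these, because we keep the sign conditions exact and extract the power of the distance before passing to the limit. There are three steps.
\begin{enumerate}
\item Prescribing a zero or a critical point at each of two locations gives two linear equations. We solve them for $\xi_0,\xi_1$. The other coefficients keep their original law, so every pair intensity is an ordinary expectation.
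\item For critical points at $s$ and $-s$, the two Jacobians are exactly $s(sB\pm\re A)$ for certain random variables $A,B$. Multiplying the odd coefficients by $e^{i\theta}$ rotates $A$ and fixes $B$. The average over $\theta$ gives \eqref{eq_same} for both indices at once.
\item For a zero at $r$ and a critical point of negative index at $0$, the substitution $G''(0)=r^3t$ produces a factor $r^{16}$, which gives \eqref{eq_zm}.
\end{enumerate}
Apart from elementary probability and the convergence theorems for integrals, the only result we quote is the area formula.

\subsection{Related literature}
The zeros of $G$ and its critical points of index $+1$ and $-1$ are, respectively, the minima, saddles and maxima of $e^{-|z|^2/2}|G(z)|$. See \cite{hor} for this and for the consequences for spectrograms of white noise.

Parts of Theorem \ref{th_main} predate \cite{hor}. The estimate \eqref{eq_zz} is classical \cite{fh,ns}, the factor $6/25$ goes back to Baber \cite{baber}, and Feng \cite{feng} showed that zeros repel critical points. First moments were computed in \cite{dsz,hkr}. For stationary real fields, analogous questions are treated in \cite{bcw,ad,ll}, and \cite{hor} builds on the method of \cite{ll}.

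More recently, Abreu and Shirai \cite{as} computed the limits at distance zero of the correlations between the zeros of different iterated covariant derivatives of $G$. Bellourak, Meignen, Polisano and Nahon \cite{bmpn} did so for the zeros of a single such derivative, recovering $6/25$, and gave integral formulas for the pair intensities with signs. We know of no proof of \eqref{eq_same} or \eqref{eq_zm} other than that of \cite{hor}.

Several of our ingredients are borrowed. Solving for the lowest coefficients and applying the area formula is the method of G\"otze, Kaliada and Zaporozhets \cite[Theorem 2.1]{gkz} for real zeros of random polynomials. Divided differences, as in Lemma \ref{lem_abcd}, are a standard tool near the diagonal \cite{ns,al}. The symmetric placement of two critical points and an approximate form of \eqref{eq_jacAB} appear in \cite{hor}, following \cite{ll}. The scale $r^3$ for $G''(0)$ was also identified in \cite{hor}. What we add is the exact form of steps (2) and (3), which makes the error analysis unnecessary.

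\subsection{Organization}
After setting up notation in Section \ref{sec_prelim}, we derive the formula for the pair intensities in Section \ref{sec_kr}. We evaluate it for two critical points in Section \ref{sec_cc}, and for pairs containing a zero in Section \ref{sec_zc}. Section \ref{sec_proof} deduces Theorem \ref{th_main}.

\section{Preliminaries}\label{sec_prelim}
We write $x_\pm=\max(\pm x,0)$ and $x_\pm^p=(x_\pm)^p$. Lebesgue measure is denoted by $m$, and $C$ stands for absolute constants. Complex normal variables are centered and circularly symmetric. Put $g_n=G^{(n)}(0)=\sqrt{n!}\,\xi_n$, so that $|g_n|^2$ is exponential with mean $n!$. Define entire functions $W$ and $H$ by
\[
G(u)=\xi_0+\xi_1u+W(u),\qquad W(u)=\tfrac12g_2u^2+u^3H(u).
\]
Then $\xi_0,\xi_1,g_2,H$ are independent. On the closed unit disk, the functions $W,W',\ldots,W^{(4)}$, $H$ and $H'$ are bounded in modulus by
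\[
\Xi=\sum_{n\ge2}\frac{n^4|\xi_n|}{\sqrt{n!}}.
\]
All moments of $\Xi$ are finite, by Minkowski's inequality.

For an entire function $f$, the identity $\jac=|\partial\cdot|^2-|\bar\partial\cdot|^2$ gives
\begin{equation}\label{eq_jac}
\jac f=|f'|^2,\qquad \jac\bar\partial^*f(z)=|f''(z)-\bar zf'(z)|^2-|f(z)|^2 .
\end{equation}
We label the three kinds of points by $j\in\{0,+,-\}$, where $0$ refers to the zeros of $G$. Set
\[
L_0f=f,\qquad J_0f=|f'|^2,\qquad L_\pm f=\bar\partial^*f,\qquad J_\pm f=(\jac\bar\partial^*f)_\pm,
\]
and
\[
X_j=\{z\in\CC: L_jG(z)=0,\ J_jG(z)>0\}.
\]
These three sets are disjoint, since $F=-G'\ne0$ on $X_0$.

The \emph{area formula} \cite[Theorem 3.2.5]{federer} will be used in the following form. If $U\subset\mathbb{R}^N$ is open, $\Phi:U\to\mathbb{R}^N$ is $C^1$, and $\psi:U\to[0,\infty]$ is Borel, then
\begin{equation}\label{eq_area}
\int_{\mathbb{R}^N}\sum_{t\in\Phi^{-1}(y)}\psi(t)\dd m(y)=\int_U\psi\,|\jac\Phi|\dd m .
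\end{equation}

\section{Kac-Rice formulas without conditioning}\label{sec_kr}

\subsection{Symmetries of GEF}
We recall the standard invariance property.

\begin{lemma}\label{lem_inv}
The law of $(X_0,X_+,X_-)$ is invariant under every rigid motion $\tau z=\lambda z+\zeta$, where $|\lambda|=1$ and $\zeta\in\CC$. The same holds for the sets of zeros of $G$ and of $F$ with vanishing Jacobian.
\end{lemma}

\begin{proof}
Let $\chi(z)=e^{-|\zeta|^2/2-\lambda z\bar\zeta}$ and $\widetilde G=\chi\cdot(G\circ\tau)$. Both $G$ and $\widetilde G$ have covariance kernel $e^{z\bar w}$, so they have the same law. Differentiation gives $\bar\partial^*\widetilde G=\lambda\chi\cdot(F\circ\tau)$. A smooth non-vanishing factor changes neither the zeros of a function nor the sign of its Jacobian at those zeros.
\end{proof}

\subsection{Exact intensities}
The next lemma is the argument of \cite{gkz}, in the generality that we need.

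\begin{lemma}\label{lem_kr}
Let $U\subset\CC^n$ be open, and let $M:U\to GL_n(\CC)$ and $Y:U\to\CC^n$ be $C^1$ in the real sense. Put $Z_y(t)=M(t)y+Y(t)$, and let $\Phi(t)=-M(t)^{-1}Y(t)$ be the value of $y$ for which $Z_y(t)=0$. If $\eta$ is a standard complex normal vector in $\CC^n$ and $h\geq0$ is Borel, then
\[
\E\sum_{t:\,Z_\eta(t)=0}h(t,\eta)
=\int_U\Big[h(t,y)\,|\jac Z_y(t)|\,e^{-|y|^2}\Big]_{y=\Phi(t)}\frac{\mathrm{d}m(t)}{\pi^n|\det M(t)|^2}.
\]
\end{lemma}

\begin{proof}
We have $Z_y(t)=M(t)(y-\Phi(t))$. Hence the zero set of $Z_y$ is $\Phi^{-1}(y)$. On that set $DZ_y=-M\,D\Phi$, so $|\jac Z_y|=|\det M|^2|\jac\Phi|$. Now apply \eqref{eq_area} with $\psi(t)=\pi^{-n}e^{-|\Phi(t)|^2}h(t,\Phi(t))$.
\end{proof}

The case $n=1$ gives the known first order facts, cf.\ \cite{dsz,hkr,bmpn}.

\begin{lemma}\label{lem_first}
Almost surely, $\Nz$, $\Ncp$, $\Ncm$ are the numbers of points of $X_0$, $X_+$, $X_-$ in $\DD_\rho$, and $\Nc=\Ncp+\Ncm$. As $\rho\to0^+$, we have $\E\Ncp\sim\frac43\rho^2$ and $\E\Ncm\sim\frac13\rho^2$.
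\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_kr} on $\DD_{1/2}$ to $G$, with $\eta=\xi_0$ and $M=1$, and to $F$, with $\eta=\xi_1$ and $M=|z|^2-1$. In both cases the other coefficients are first fixed and then averaged. If $h$ is the indicator that the Jacobian vanishes, the integral is $0$. So almost surely $G$ and $F$ have no degenerate zeros in $\DD_{1/2}$, and by Lemma \ref{lem_inv} none in $\CC$.

If $h$ is the indicator that $z\in\DD_\rho$ and that the Jacobian has a given sign, we find that $\E\Ncpm$ is the integral over $\DD_\rho$ of a fixed density, which is continuous by dominated convergence. Since $F(0)=-\xi_1$, we have $\Phi(0)=0$, and by \eqref{eq_jac} the density at $0$ is $\pi^{-1}\E(|g_2|^2-|g_0|^2)_\pm$. The variables $|g_2|^2$ and $|g_0|^2$ are independent exponentials with means $2$ and $1$, so these expectations are $\frac23\cdot2$ and $\frac13\cdot1$.
\end{proof}

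We turn to pairs. Let $\Omega=\{(z,w)\in\DD_{1/2}^2:z\ne w\}$. Given $j,k\in\{0,+,-\}$ and $(z,w)\in\Omega$, consider the equations
\begin{equation}\label{eq_system}
L_jf(z)=L_kf(w)=0,\qquad\text{where } f(u)=\alpha+\beta u+W(u),
\end{equation}
in the unknowns $\alpha,\beta\in\CC$. They form a linear system, whose matrix we call $M$. Its first row is $(1,z)$ if $j=0$ and $(\bar z,|z|^2-1)$ otherwise, and the second row is analogous. According to whether two, one or none of the labels are $0$, the determinant is
\[
w-z,\qquad |w|^2-1-z\bar w,\qquad \overline{(w-z)}+\overline{zw}\,(w-z),
\]
where in the middle case we took $j=0$, the case $k=0$ being symmetric. None of these vanishes on $\Omega$. Thus \eqref{eq_system} determines $\alpha$, $\beta$ and $f$ as linear functions of $W$.

\begin{prop}[Pair intensities]\label{prop_kr}
With $\alpha,\beta,f$ given by \eqref{eq_system}, the quantity
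\begin{equation}\label{eq_q}
q_{jk}=\frac{1}{|\det M|^2}\,\E\Big[e^{-|\alpha|^2-|\beta|^2}\,J_jf(z)\,J_kf(w)\Big]
\end{equation}
depends on $(z,w)\in\Omega$ only through $|z-w|$. For every Borel set $E\subset\Omega$,
\begin{equation}\label{eq_pairs}
\E\,\#\big(E\cap(X_j\times X_k)\big)=\frac1{\pi^2}\int_Eq_{jk}(|z-w|)\dd m(z,w).
\end{equation}
\end{prop}

\begin{proof}
Fix $W$ and apply Lemma \ref{lem_kr} to $(z,w)\mapsto(L_jG(z),L_kG(w))$, with $\eta=(\xi_0,\xi_1)$. The Jacobian of this map is the product of the Jacobians of its two components. Let $h$ be the indicator that $(z,w)\in E$ and $J_jG(z)J_kG(w)>0$. Averaging over $W$ gives \eqref{eq_pairs}, with $q_{jk}$ regarded for now as a function of $(z,w)$.

On compact subsets of $\Omega$, the solutions $\alpha,\beta$ are continuous and bounded by a constant times $\Xi$. So $q_{jk}$ is continuous, by dominated convergence. If two pairs in $\Omega$ have the same distance, a rigid motion carries the first to the second. By Lemma \ref{lem_inv}, $q_{jk}$ has the same integral over equal small balls around the two pairs, and hence the same value at both.
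\end{proof}

\section{Critical points}\label{sec_cc}
In this section $j,k\in\{+,-\}$ and $(z,w)=(s,-s)$ with $0<s<\frac12$, so that $|\det M|=2s(1-s^2)$.

\subsection{The two Jacobians}
Let
\[
V(u)=W'(u)-uW(u)=g_2u+\tfrac12g_3u^2+\tfrac16(g_4-3g_2)u^3+\cdots
\]
and
\[
v(u)=f'(u)-uf(u)=V(u)-\alpha u+\beta(1-u^2).
\]
On the real axis $\bar\partial^*f=-v$, and \eqref{eq_jac} becomes
\begin{equation}\label{eq_jacreal}
\jac\bar\partial^*f=|v'+f|^2-|f|^2=\re\big[v'\,\overline{(v'+2f)}\,\big].
\end{equation}
The system \eqref{eq_system} reads $v(s)=v(-s)=0$, and its solution is
\begin{equation}\label{eq_ab}
\alpha=\frac{V(s)-V(-s)}{2s},\qquad \beta=-\frac{V(s)+V(-s)}{2(1-s^2)}.
\end{equation}
We split the two factors in \eqref{eq_jacreal} into even and odd parts, defining $a,b,c,d$ by
\[
v'(\pm s)=s^2a\pm sb,\qquad (v'+2f)(\pm s)=c\pm sd .
\]
Multiplying out gives the exact identity
\begin{equation}\label{eq_jacAB}
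\jac\bar\partial^*f(\pm s)=s\,(sB\pm\re A),\qquad A=b\bar c+s^2d\bar a,\quad B=\re(a\bar c+b\bar d).
\end{equation}

\begin{lemma}\label{lem_abcd}
The following hold.
\begin{itemize}
\item[(i)] $\alpha,a,c$ are complex linear functions of $(\xi_2,\xi_4,\ldots)$, and $\beta,b,d$ are complex linear functions of $(\xi_3,\xi_5,\ldots)$.
\item[(ii)] These six variables are bounded in modulus by $C\Xi$. Almost surely, as $s\to0^+$,
\[
(\alpha,a,c)\to(g_2,\ \tfrac13g_4-g_2,\ 2g_2),\qquad(\beta,b,d)\to(0,\ g_3,\ g_3).
\]
In particular, $A\to2g_3\bar g_2$ and $B\to Q:=|g_3|^2-2|g_2|^2+\frac23\re(g_4\bar g_2)$.
\item[(iii)] $\E|A|^{-3/2}\le C$ for all sufficiently small $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $f\mapsto f'-uf$ exchanges even and odd functions. By \eqref{eq_ab}, $\alpha$ therefore depends only on the even part of $W$, and $\beta$ only on the odd part. So the even parts of $f$ and $v'$ depend only on the even part of $W$, and likewise for the odd parts. This proves (i).

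The claims in (ii) about $\alpha$ and $\beta$ follow from \eqref{eq_ab}. For the other variables we use
\begin{align*}
a&=\frac14\int_{-1}^1(1-t^2)\,v'''(st)\dd t,
& c&=s^2a+f(s)+f(-s),\\
b&=\frac12\int_{-1}^1v''(st)\dd t,
& d&=b+\int_{-1}^1f'(st)\dd t .
\end{align*}
The formula for $a$ follows from two integrations by parts and $v(\pm s)=0$; the other three are immediate. Since $v'''=V'''$, $v''=V''-2\beta$ and $f'=\beta+W'$, the bounds and limits follow.

For (iii), note that the convergence in (ii) also holds in $L^2$, and that the limits of $(a,c)$ and of $b$ are non-degenerate. So there is $\delta>0$ such that, for small $s$, we have $\E|b|^2\ge\delta$ and the covariance matrix of $(a,c)$ is at least $\delta I$. Fix the odd coefficients. By (i), $\bar A=\bar b\,c+s^2\bar d\,a$ is then complex normal with variance at least $\delta|b|^2$. A complex normal variable $N$ of variance $\sigma^2$ satisfies $\E|N|^{-3/2}=\Gamma(\frac14)\sigma^{-3/2}$. Applying this to $\bar A$ and then to $b$, we get $\E|A|^{-3/2}\le C\,\E|b|^{-3/2}\le C$.
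\end{proof}

\subsection{Opposite indices}

\begin{prop}\label{prop_pm}
$q_{+-}(r)\to\frac13$ as $r\to0^+$.
\end{prop}

\begin{proof}
By \eqref{eq_q}, \eqref{eq_jacAB}, Lemma \ref{lem_abcd}(ii) and dominated convergence,
\[
q_{+-}(2s)=\frac{\E\big[e^{-|\alpha|^2-|\beta|^2}(\re A+sB)_+(\re A-sB)_+\big]}{4(1-s^2)^2}
\longrightarrow\E\big[e^{-|g_2|^2}\big(\re(g_3\bar g_2)\big)_+^2\big].
\]
For fixed $g_2$, the variable $\re(g_3\bar g_2)$ is centered normal with variance $3|g_2|^2$. So the limit equals
$\frac32\,\E\big[|g_2|^2e^{-|g_2|^2}\big]=\frac34\int_0^\infty xe^{-3x/2}\dd x=\frac13$.
\end{proof}

\subsection{Equal indices}

\begin{lemma}\label{lem_phase}
There is a function $\varphi:[0,\infty)\to[0,1]$, continuous at $0$ with $\varphi(0)=\frac4{3\pi}$, such that for all $t\ge0$ and $\zeta\in\CC\setminus\{0\}$,
\[
\frac1{2\pi}\int_0^{2\pi}\Big(t^2-\big(\re(e^{i\theta}\zeta)\big)^2\Big)_+\dd\theta=\frac{t^3}{|\zeta|}\,\varphi\Big(\frac t{|\zeta|}\Big).
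\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon=t/|\zeta|>0$. The left side equals $\frac2\pi\int_0^{\pi/2}(t^2-|\zeta|^2\sin^2\theta)_+\dd\theta$. The substitution $\theta=\varepsilon y$ gives the formula, with
\[
\varphi(\varepsilon)=\frac2\pi\int_0^{\pi/(2\varepsilon)}\Big(1-\frac{\sin^2(\varepsilon y)}{\varepsilon^2}\Big)_+\dd y .
\]
Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, the integrand vanishes for $y\geq\pi/2$. Hence $\varphi\le1$, and $\varphi(\varepsilon)\to\frac2\pi\int_0^1(1-y^2)\dd y=\frac4{3\pi}$ as $\varepsilon\to0^+$.
\end{proof}

\begin{prop}\label{prop_same}
As $r\to0^+$, we have $q_{++}(r)\sim\kappa_+r^3$ and $q_{--}(r)\sim\kappa_-r^3$, where
\[
\kappa_\pm=\frac1{48\pi}\,\E\bigg[\frac{e^{-|g_2|^2}\,Q_\pm^3}{|g_2g_3|}\bigg]\in(0,\infty).
\]
\end{prop}

\begin{proof}
For real $x,y$ we have $(x+y)_\pm(x-y)_\pm=(x_\pm^2-y^2)_+$. Thus \eqref{eq_q} and \eqref{eq_jacAB} give
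\[
4(1-s^2)^2\,q_{\pm\pm}(2s)=\E\Big[e^{-|\alpha|^2-|\beta|^2}\big(s^2B_\pm^2-(\re A)^2\big)_+\Big].
\]
Multiply $\xi_3,\xi_5,\ldots$ by $e^{i\theta}$. This preserves the law of $W$. By Lemma \ref{lem_abcd}(i), it multiplies $A$ by $e^{i\theta}$ and leaves $|\alpha|$, $|\beta|$ and $B$ unchanged. Averaging over $\theta$ with Lemma \ref{lem_phase}, we obtain for small $s$
\[
4(1-s^2)^2\,q_{\pm\pm}(2s)=s^3\,\E\bigg[e^{-|\alpha|^2-|\beta|^2}\,\frac{B_\pm^3}{|A|}\,\varphi\Big(\frac{sB_\pm}{|A|}\Big)\bigg].
\]
By Lemma \ref{lem_abcd}(ii), the variable in brackets converges almost surely to $\frac2{3\pi}e^{-|g_2|^2}Q_\pm^3/|g_2g_3|$, and it is at most $C\Xi^6/|A|$. By Lemma \ref{lem_abcd}(iii) and H\"older's inequality, it is bounded in $L^{5/4}$, hence uniformly integrable. So its limit is integrable and the expectations converge. Setting $s=r/2$ gives $r^{-3}q_{\pm\pm}(r)\to\kappa_\pm<\infty$.

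Finally, for fixed $g_2\ne0$ and $g_3$, the variable $Q$ is a non-constant real Gaussian. It takes both signs with positive probability, so $\kappa_\pm>0$.
\end{proof}

\section{Zeros and critical points}\label{sec_zc}
In this section $j=0$ and $(z,w)=(r,0)$ with $0<r<\frac12$.

\begin{prop}\label{prop_z}
As $r\to0^+$,
\[
q_{00}(r)\sim\tfrac12r^2,\qquad q_{0+}(r)\sim8r^2,\qquad q_{0-}(r)\sim\tfrac1{16}r^{16}.
\]
\end{prop}

\begin{proof}
The quotients $W(r)/r^2$ and $W'(r)/r$ are bounded in modulus by $\Xi$, and they tend to $g_2/2$ and $g_2$. Also $\E|g_2|^4=8$.

\medskip\noindent{\bf Step 1} (two zeros). For $k=0$, the system \eqref{eq_system} gives $\alpha=0$ and $\beta=-W(r)/r$, and $|\det M|=r$. By dominated convergence,
\[
\frac{q_{00}(r)}{r^2}=\E\bigg[e^{-|\beta|^2}\,\Big|\frac{\beta+W'(r)}r\Big|^2\,\Big|\frac\beta r\Big|^2\bigg]\longrightarrow\frac{\E|g_2|^4}{16}=\frac12 .
\]

\medskip\noindent{\bf Step 2} (positive index). For $k=\pm$, we have $\beta=0$, $\alpha=-W(r)$ and $|\det M|=1$. By \eqref{eq_jac} and \eqref{eq_q},
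\begin{equation}\label{eq_q0}
q_{0\pm}(r)=\E\Big[e^{-|W(r)|^2}\,|W'(r)|^2\,\big(|g_2|^2-|W(r)|^2\big)_\pm\Big].
\end{equation}
Dominated convergence gives $q_{0+}(r)/r^2\to\E|g_2|^4=8$.

\medskip\noindent{\bf Step 3} (negative index). The variable $g_2$ has density $\frac1{2\pi}e^{-|\cdot|^2/2}$ and is independent of $H$. Write the expectation over $g_2$ in \eqref{eq_q0} as an integral, and substitute $g_2=r^3t$. Then
\[
\mathrm{d}m(g_2)=r^6\dd m(t),\quad W(r)=r^3\big(H(r)+\tfrac12r^2t\big),\quad W'(r)=r^2\big(3H(r)+rH'(r)+r^2t\big).
\]
Therefore
\[
\frac{q_{0-}(r)}{r^{16}}=\frac1{2\pi}\,\E\int_\CC\omega_r(t)\,\big|3H(r)+rH'(r)+r^2t\big|^2\Big(\big|H(r)+\tfrac12r^2t\big|^2-|t|^2\Big)_+\dd m(t),
\]
where $\omega_r(t)=\exp\big(-r^6|H(r)+\frac12r^2t|^2-\frac12r^6|t|^2\big)$ is at most $1$ and tends to $1$.

Let $R=\max_{[0,1]}(|H|+|H'|)$, which has all moments. The integrand vanishes unless $|t|\le2R$, and there it is at most $CR^4$. By dominated convergence,
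\[
\frac{q_{0-}(r)}{r^{16}}\longrightarrow\frac1{2\pi}\,\E\bigg[9|H(0)|^2\int_\CC\big(|H(0)|^2-|t|^2\big)_+\dd m(t)\bigg]=\frac94\,\E|H(0)|^6=\frac1{16},
\]
because $H(0)=\xi_3/\sqrt6$ and $\E|\xi_3|^6=6$.
\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{sec_proof}
Let $P_{jk}(\rho)=P_{kj}(\rho)$ be the expected number of pairs $(z,w)\in X_j\times X_k$ with $z,w\in\DD_\rho$ and $z\ne w$. If $q_{jk}(r)\sim\kappa r^p$ as $r\to0^+$, then \eqref{eq_pairs} and scaling give
\[
P_{jk}(\rho)\sim\kappa\,\mu_p\,\rho^{p+4},\qquad\mu_p=\frac1{\pi^2}\int_{\DD_1^2}|z-w|^p\dd m(z,w).
\]
Since $\mu_0=\mu_2=1$, Propositions \ref{prop_pm}, \ref{prop_same} and \ref{prop_z} yield
\begin{equation}\label{eq_P}
P_{00}\sim\tfrac12\rho^6,\quad P_{+-}\sim\tfrac13\rho^4,\quad P_{\pm\pm}\sim\kappa_\pm\mu_3\,\rho^7,\quad P_{0+}\sim8\rho^6,\quad P_{0-}\sim\tfrac1{16}\mu_{16}\,\rho^{20}.
\end{equation}
By Lemma \ref{lem_first} and the disjointness of $X_0,X_+,X_-$,
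\begin{align*}
\E[\Nz(\Nz-1)]&=P_{00}, & \E[\Ncp\Ncm]&=P_{+-},\\
\E[\Ncpm(\Ncpm-1)]&=P_{\pm\pm}, & \E[\Nz\Ncpm]&=P_{0\pm},\\
\E[\Nc(\Nc-1)]&=P_{++}+2P_{+-}+P_{--}, & \E[\Nz\Nc]&=P_{0+}+P_{0-}.
\end{align*}
This proves \eqref{eq_zz}--\eqref{eq_zm} on some interval $0<\rho\le\rho_0$. Together with the first moments in Lemma \ref{lem_first}, it also proves \eqref{eq_factors}, because $\frac23=\frac6{25}\big(\frac53\big)^2$ and $\frac13=\frac34\cdot\frac43\cdot\frac13$.

It remains to treat $\rho_0<\rho<1$. The eight moments are non-decreasing in $\rho$, so it suffices to show that they are finite at $\rho=1$. Let $T_\rho=\Nz+\Nc$. We have $\E[T_{\rho_0}(T_{\rho_0}-1)]=\sum_{j,k}P_{jk}(\rho_0)<\infty$, and hence $T_{\rho_0}\in L^2$. Cover $\DD_1$ by finitely many disks of radius $\rho_0$. By Lemma \ref{lem_inv}, the total count in each of them has the law of $T_{\rho_0}$, so $T_1\in L^2$. Each of the eight moments is at most $\E T_1^2$, and the proof is complete. \qed

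\begin{rem}\label{rem_const}
The leading constants of all eight moments can be read from \eqref{eq_P}. For example, expanding $(z-w)^8$ and using the orthogonality of monomials on the disk gives $\mu_{16}=\sum_{l=0}^8\binom8l^2\frac1{(l+1)(9-l)}=\frac{4862}9$. Hence
\[
\E[\Nz\Ncm]\sim\frac{2431}{72}\,\rho^{20},\qquad\rho\to0^+.
\]
\end{rem}

\end{document}
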